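\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\tA}{\tilde{\mathbf{A}}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\Qbar}{\overline{\QQ}_p}
\newcommand{\Qnr}{\QQ_p^{\mathrm{nr}}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\an}{an}
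\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Locally analytic bases over Lubin--Tate towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kedlaya's theorem that the overconvergent period module of a crystalline representation over a Lubin--Tate tower descends to its locally analytic vectors. The proof works for every representation and every finite extension of $\QQ_p$, and uses neither imperfect period rings nor normalized traces.
\end{abstract}

\maketitle

The theorem of Cherbonnier--Colmez \cite{cc} describes a $p$-adic Galois representation by matrices of power series converging on an annulus. It is tied to the cyclotomic tower, but one of its consequences makes sense for any ramified $p$-adic Lie tower $K_\infty/K$. A $\ZZ_p$-representation $T$ of $G_K$ gives rise to a module $D^r_{K_\infty}(T)$ over a ring $\tA^{\dagger,r}_{K_\infty}$ of overconvergent Witt vectors, and Kedlaya conjectured \cite[Conjecture~12.13]{kedlaya} that this module is recovered from its locally analytic vectors, in the sense that
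\[
D^r_{K_\infty}(T)^{\an} \otimes_{\tA^{\dagger,r,\an}_{K_\infty}} \tA^{\dagger,r}_{K_\infty} \to D^r_{K_\infty}(T)
\]
is an isomorphism for all $r>0$. The framework developed in \cite{kedlaya} culminates in a proof of this when $K$ is unramified over $\QQ_p$, $K_\infty$ is a Lubin--Tate tower, and $T$ is crystalline \cite[Theorem~13.5]{kedlaya}; we regard this as the main theorem of that paper. Here analyticity is understood for one Gauss norm at a time, which is what the argument of \cite{kedlaya} provides. If one insists on a single radius of analyticity for all the norms, the statement is false (Remark~\ref{R:strict}).

We know of three routes to this theorem or to close variants of it.
\begin{itemize}
\item
Kedlaya starts from Berger's multivariable module attached to a crystalline representation \cite{berger-lt}. He spreads out the \'etale condition from one point using the slope theory of Kedlaya--Liu \cite{kl}, descends an \'etale model from a perfect Robba ring to a multivariate one, and proves that Lie groups act analytically on such rings.
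\item
Berger \cite[Theorem~A]{berger-la} observes that a Lubin--Tate tower contains an unramified twist of the cyclotomic tower. From the Cherbonnier--Colmez theorem for the twisted tower, he deduces the analogous statement over the Robba ring for all representations.
\item
Porat \cite[Theorem~1.1 and \S 4]{porat} obtains an integral statement for all representations. He defines analyticity by Mahler expansions and applies the Tate--Sen method of Berger--Colmez \cite{bc-families}.
\end{itemize}
The last two routes rest on the usual mechanism of decompletion, as does the streamlined proof of the Cherbonnier--Colmez theorem in \cite{kedlaya-new}. One constructs an imperfect subring and an equivariant projection onto it, inverts $\gamma-1$ on the kernel for a suitable group element $\gamma$, and moves a matrix cocycle into the subring by infinitely many changes of basis.

In this paper we replace that mechanism by one congruence and one linear approximation. A vector $v$ is locally analytic for $\gamma^{\ZZ_p}$ as soon as the sequence $(\gamma-1)^n v$ decays geometrically. We treat the terms of this sequence as separate unknowns $v_n$, subject to the equations $(\gamma-1)v_n = v_{n+1}$. To first order, the module is spanned by monomials, each of which is either almost killed by $\gamma-1$ or is the image under $\gamma-1$ of a vector that is not much larger. An error of the first kind in the $n$-th equation can be absorbed into $v_{n+1}$, and one of the second kind into $v_n$. In both cases the error shrinks. Beyond basic facts on Witt vectors and $p$-adic Lie groups, the proof uses only tilting for fields, the Ax--Sen--Tate theorem, Amice's criterion, and the Lubin--Tate description of the maximal abelian extension.

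In view of the work of Berger and Porat, we claim novelty only for the argument, several of whose ingredients are borrowed. The passage to a twisted cyclotomic tower is Berger's, and the use of Mahler coefficients in this setting follows Porat. The averaging in Lemmas~\ref{L:invariant} and~\ref{L:average} is a standard device going back to Tate \cite{tate}. The computation in Lemma~\ref{L:monomial}, including the replacement of $\gamma$ by a power, is a first-order version of the one underlying \cite{cc, kedlaya-new}. Lemma~\ref{L:orbit} is modeled on the shadowing lemma of hyperbolic dynamics \cite{bowen}; its system of equations is also a concrete form of the complex defining higher locally analytic vectors, as in \cite{pan, porat}.

\begin{notation}
All algebraic extensions $F$ of $\QQ_p$ are taken inside a fixed algebraic closure $\Qbar$ with completion $\CC_p$, and $G_F = \Gal(\Qbar/F)$. Let $\Qnr$ be the maximal unramified extension of $\QQ_p$, and let $\chi$ be the cyclotomic character. Let $\tE$ be the tilt of $\CC_p$, with the norm corresponding to $|p| = p^{-1}$. Valuation rings are denoted by $\frako$. A \emph{representation} is a finite free $\ZZ_p$-module with a continuous linear action, and unadorned tensor products are over $\ZZ_p$.
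\end{notation}

\section{Overconvergent Witt vectors}

We first recall the period rings and construct Galois-invariant bases over them. Everything in this section is well known.

\begin{defn}
For $r>0$, let $\tA^{\dagger,r}$ be the set of $x = \sum_{n \geq 0} p^n [x_n] \in W(\tE)$ with $p^{-n}|x_n|^r \to 0$. This is a ring, complete for the multiplicative norm $|x|_r = \max_n p^{-n} |x_n|^r$ (see \cite[\S 1.7]{kedlaya-new}). The group $G_{\QQ_p}$ acts on it continuously and by isometries. The inverse of Frobenius is an equivariant isomorphism $\varphi^{-1}: \tA^{\dagger,r} \to \tA^{\dagger,pr}$, and directly from the definition,
\begin{equation} \label{eq:norms}
|\varphi^{-1}(x)|_{pr} = |x|_r, \qquad |x|_s \leq |x|_r^{s/r} \quad (0 < s \leq r).
\end{equation}
For $T$ a representation of $G_F$, equip $T \otimes \tA^{\dagger,r}$ with the diagonal action and with the supremum norms defined by a basis of $T$; these again satisfy \eqref{eq:norms}. Put
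\[
\tA^{\dagger,r}_F = (\tA^{\dagger,r})^{G_F}, \qquad D^r_F(T) = (T \otimes \tA^{\dagger,r})^{G_F}.
\]
Note that a basis of $T \otimes \tA^{\dagger,r}$ fixed by $G_F$ is also a basis of $D^r_F(T)$ over $\tA^{\dagger,r}_F$.
\end{defn}

\begin{defn}
We call an algebraic extension $F$ of $\QQ_p$ \emph{perfectoid} if its valuation is not discrete and Frobenius is surjective on $\frako_F/(p)$. The tilt of its completion is then a complete perfect subfield $\tE_F$ of $\tE$, whose algebraic closure is dense in $\tE$ and has Galois group $G_F$ \cite[Theorem~3.7]{scholze}, \cite[Theorem~3.5.6]{kl}. By the Ax--Sen--Tate theorem \cite{ax}, $\tE^{G_F} = \tE_F$, so $\tA^{\dagger,r}_F = \tA^{\dagger,r} \cap W(\tE_F)$.
\end{defn}

\begin{lemma} \label{L:invariant}
Let $F$ be perfectoid and let $T$ be a representation of $G_F$. For every $r>0$, the module $T \otimes \tA^{\dagger,r}$ has a basis fixed by $G_F$.
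\end{lemma}
\begin{proof}
Let $E$ be the algebraic closure of $\tE_F$ in $\tE$, and let $\frakm$ be the maximal ideal of $\frako_E$. We first check that the discrete module $T \otimes \frakm$ has $H^1(G_F, T \otimes \frakm) = 0$. Any cocycle $c$ factors through $\Gal(E'/\tE_F)$ for some finite Galois extension $E'$. For $\alpha \in E'$ of trace $1$, we have $c_g = b - g(b)$ with $b = \sum_h h(\alpha) c_h$. The elements $\alpha^{1/p^n} \in E'$ also have trace $1$, and their norms tend to $1$, so we may arrange that $b \in T \otimes \frakm$.

By Hilbert's Theorem~90, $T \otimes E$ has an invariant basis, which we may rescale to lie in $T \otimes \frakm$. Let $W_n(\frakm) \subset W(\frako_E)/(p^n)$ be the ideal of vectors with coordinates in $\frakm$. The kernel of $W_{n+1}(\frakm) \to W_n(\frakm)$ is $\frakm$, so by the vanishing of $H^1$, the basis lifts step by step to invariant elements of $T \otimes W(\frako_E)$. Their determinant $\delta \in W(\frako_E)$ has nonzero reduction $\overline{\delta}$. After applying a power of $\varphi^{-1}$ to these elements, we have $|\overline{\delta}|^r > p^{-1} \geq |\delta - [\overline{\delta}]|_r$, and then $\delta$ is a unit of $\tA^{\dagger,r}$.
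\end{proof}

\section{Locally analytic vectors}
\label{sec:analytic}

We next define analyticity, and recall why it is enough to find one analytic basis.

\begin{hypothesis} \label{H:tower}
Throughout \S\ref{sec:analytic}, let $K$ be a finite extension of $\QQ_p$, and let $K_\infty/K$ be an infinite Galois extension with finite residue field whose group $G$ is a $p$-adic Lie group. Let $T$ be a representation of $G_K$ and let $r>0$.
\end{hypothesis}

\begin{defn} \label{D:analytic}
For $0 < s \leq r$, let $\tR^{[s,r]}$ be the Banach $\QQ_p$-algebra obtained by completing $\tA^{\dagger,r}[p^{-1}]$ for $\max\{|\bullet|_s, |\bullet|_r\}$. An element $v \in D^r_{K_\infty}(T)$ is \emph{locally analytic} if for each $s \in (0,r]$, the orbit map $G \to T \otimes \tR^{[s,r]}$, $g \mapsto g(v)$, is locally analytic. (Compare \cite[Corollary~9.5]{kedlaya}; in \cite{berger-la} such vectors are called \emph{pro-analytic}.) Let $D^r_{K_\infty}(T)^{\an}$ be the set of these elements. For $T = \ZZ_p$, it is a ring, denoted $\tA^{\dagger,r,\an}_{K_\infty}$, and in general we have a natural map
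\begin{equation} \label{eq:main}
D^r_{K_\infty}(T)^{\an} \otimes_{\tA^{\dagger,r,\an}_{K_\infty}} \tA^{\dagger,r}_{K_\infty} \to D^r_{K_\infty}(T).
\end{equation}
\end{defn}

\begin{remark} \label{R:Amice}
We will use Amice's criterion \cite{amice}: a continuous function from $\ZZ_p$ to a Banach space over $\QQ_p$ is locally analytic if its $n$-th Mahler coefficient has norm $O(\lambda^n)$ for some $\lambda<1$. For an orbit map $a \mapsto \gamma^a(v)$, this coefficient is $(\gamma-1)^n v$.
\end{remark}

\begin{lemma} \label{L:basis}
If $T \otimes \tA^{\dagger,r}$ has a basis $v_1,\dots,v_d$ lying in $D^r_{K_\infty}(T)^{\an}$, then \eqref{eq:main} is an isomorphism.
\end{lemma}
\begin{proof}
(Compare \cite[\S 2.1]{bc-sen}.) Fix $s$, and let $A(g)$ be the invertible matrix whose columns are the coordinates of the $g(v_i)$ in this basis. As a function with values in matrices over $\tR^{[s,r]}$, it is locally analytic; by the geometric series, so is $A(g)^{-1}$. If $v \in D^r_{K_\infty}(T)$ has coordinate vector $b$, then $g(v)$ has coordinate vector $A(g) g(b)$. Hence $v$ is locally analytic if and only if the entries of $b$ are. That is, $D^r_{K_\infty}(T)^{\an} = \bigoplus_i \tA^{\dagger,r,\an}_{K_\infty} v_i$.
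\end{proof}

\section{Approximate orbits}

The following lemma takes the place of decompletion. The decomposition in its hypothesis is only approximate, and need not be unique, additive in $w$, or compatible with $\Delta$.

\begin{lemma} \label{L:orbit}
Let $M$ be an abelian group, separated and complete for a decreasing filtration by subgroups $(M_k)_{k \in \ZZ}$. Let $\Delta$ be an endomorphism of $M$ preserving each $M_k$, and let $h$ be a positive integer. Suppose that for all $k$, every $w \in M_k$ satisfies a congruence
\begin{equation} \label{eq:split}
w \equiv \Delta x + y \pmod{M_{k+1}}, \qquad x \in M_{k-h+1}, \quad y \in M_k, \quad \Delta y \in M_{k+h+1}.
\end{equation}
Then for any $e \in M$ with $\Delta e \in M_{h+1}$, there exists $v \in e + M_1$ with $\Delta^n v \in M_{nh}$ for all $n \geq 1$.
\end{lemma}
\begin{proof}
Say that a sequence $(v_n)_{n \geq 0}$ in $M$ has \emph{precision $j$} if
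\[
w_n := \Delta v_n - v_{n+1} \in M_{(n+1)h+j} \qquad (n \geq 0).
\]
The sequence $(e,0,0,\dots)$ has precision $1$. Given a sequence of precision $j$, apply \eqref{eq:split} to each $w_n$ to obtain elements with
\[
x_n \in M_{nh+j+1}, \qquad y_n \in M_{(n+1)h+j}, \qquad \Delta y_n \in M_{(n+2)h+j+1}.
\]
Put $y_{-1} = 0$ and $v'_n = v_n - x_n + y_{n-1}$. Then $v'_n - v_n \in M_{nh+j}$, and
\[
\Delta v'_n - v'_{n+1} = (w_n - \Delta x_n - y_n) + \Delta y_{n-1} + x_{n+1}.
\]
Each of the three terms on the right lies in $M_{(n+1)h+j+1}$, so $(v'_n)$ has precision $j+1$.

Iterating from $(e,0,0,\dots)$, we obtain sequences which converge termwise. The limit $(v_n)$ satisfies $\Delta v_n = v_{n+1}$ for all $n$, with $v_0 \in e + M_1$ and $v_n \in M_{nh+1}$ for $n \geq 1$. Take $v = v_0$.
\end{proof}

\section{The cyclotomic action}
\label{sec:cyclotomic}

We now verify \eqref{eq:split} over the field $L = \Qnr(\mu_{p^\infty})$, where all unramified twists of the cyclotomic tower coincide, and then descend to a given twist.

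\begin{hypothesis} \label{H:twist}
Throughout \S\ref{sec:cyclotomic}, let $T$ be a representation of $G_{\QQ_p}$, and let $F$ be a subfield of $L$ with finite residue field $\kappa$ such that $F \Qnr = L$.
\end{hypothesis}

\begin{remark}
The group $\Gal(L/\QQ_p)$ is abelian, and $\chi$ identifies $\Gal(L/\Qnr)$ with $\ZZ_p^\times$. Let $\eps = (1, \zeta_p, \zeta_{p^2}, \dots) \in \tE$ be a compatible system of primitive roots of unity, so that $g(\eps^a) = \eps^{a\chi(g)}$ for $a \in \QQ_p$. The field $L$ is perfectoid, and $\tE_L$ is the completed perfect closure of $\Fbar((\eps-1))$; this is the calculation of \cite[Example~1.3.5]{kedlaya-new} with $\Fbar$ in place of $\FF_p$. In particular, $\frako_{\tE_L}/(\eps-1)$ is spanned over $\Fbar$ by the $\eps^a$ with $a \in \ZZ[p^{-1}]$.

The field $F$ is also perfectoid. Indeed, $L/F$ is unramified, so the two fields have the same value group and $\frako_L/(p) = \frako_F/(p) \otimes_\kappa \Fbar$; surjectivity of Frobenius therefore passes from $L$ to $F$.
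\end{remark}

\begin{defn}
Put $z = [\eps-1]$, and define $r_0>0$ by $|z^{p^2}|_{r_0} = p^{-1}$. Let $\Lambda$ be the unit ball of $\tA^{\dagger,r_0}_L$. Then $p \in z^{p^2}\Lambda$, so the Teichm\"uller map induces a \emph{ring homomorphism} $\frako_{\tE_L} \to \Lambda/(z^{p^2})$.

Using Lemma~\ref{L:invariant}, choose a basis $e_1,\dots,e_d$ of $T \otimes \tA^{\dagger,r_0}$ fixed by $G_F$. Put
\[
M = D^{r_0}_L(T) = \bigoplus_i \tA^{\dagger,r_0}_L e_i, \qquad M_k = \bigoplus_i z^k \Lambda e_i \quad (k \in \ZZ).
\]
Thus $M_k$ is the ball of radius $|z|_{r_0}^k$ for a complete norm on $M$ equivalent to $|\bullet|_{r_0}$. The group $\Gal(L/\QQ_p)$ acts continuously on $M$. We may therefore choose $m \geq 2$ so that the subgroup $\Gamma$ of $\Gal(L/\Qnr)$ corresponding to $1 + p^m \ZZ_p$ satisfies
\begin{equation} \label{eq:small}
g(z)/z \in 1 + z^{p^2}\Lambda, \qquad g(e_i) - e_i \in M_{p^2} \qquad (g \in \Gamma).
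\end{equation}
In particular, $\Gamma$ preserves each $M_k$. Fix a topological generator $\gamma$ of $\Gamma \cong \ZZ_p$ and put $\Delta = \gamma-1$.
\end{defn}

\begin{lemma} \label{L:monomial}
Condition \eqref{eq:split} holds with $h = p+1$.
\end{lemma}
\begin{proof}
By a \emph{monomial of level $k$}, we mean an element
\[
w = z^k (p/z^{p^2})^j [c\eps^a] e_i \in M_k \qquad (j \geq 0,\ c \in \Fbar,\ a \in \ZZ[p^{-1}]).
\]
Every element of $\Lambda$ has the form $\sum_j (p/z^{p^2})^j [x_j]$ with $x_j \in \frako_{\tE_L}$ tending to $0$, so these monomials generate the group $M_k/M_{k+1}$. The elements satisfying \eqref{eq:split} form a subgroup of $M_k$ containing $M_{k+1}$, so we may assume that $w$ is a monomial. By \eqref{eq:small},
\begin{equation} \label{eq:eigen}
(g-1)w \equiv [\eps^{b(g)}-1]\, w \pmod{M_{k+p^2}}, \qquad b(g) = a(\chi(g)-1),
\end{equation}
for all $g \in \Gamma$. The image of $b$ is $ap^m\ZZ_p$, which either lies in $p^2\ZZ_p$ or contains $p$.

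In the first case, $\eps^{b(\gamma)}-1$ is divisible by $(\eps-1)^{p^2}$, so $\Delta w \in M_{k+p^2} \subseteq M_{k+p+2}$. Take $x = 0$ and $y = w$.

In the second case, since the positive powers of $\gamma$ are dense in $\Gamma$, there exists $\ell \geq 1$ with $b(\gamma^\ell) \in p + p^2\ZZ_p$. Then $[\eps^{b(\gamma^\ell)}-1] \equiv z^p \pmod{z^{p^2}\Lambda}$. Applying \eqref{eq:eigen} to the monomial $z^{-p}w$ of level $k-p$ yields
\[
(\gamma^\ell-1)(z^{-p}w) - w \in M_{k-p+p^2} \subseteq M_{k+1}.
\]
Take $x = (1 + \gamma + \cdots + \gamma^{\ell-1})(z^{-p}w) \in M_{k-p}$ and $y = 0$.
\end{proof}

\begin{lemma} \label{L:average}
Put $H = \Gal(L/F)$. There is an additive map $\Pi: M \to M^H$ which fixes $M^H$ pointwise, preserves each $M_k$, and commutes with $\gamma$.
\end{lemma}
\begin{proof}
The group $H$ preserves each $M_k$ because it fixes the $e_i$, and it acts faithfully on $\Fbar$ because $F\Qnr = L$. Choose open subgroups $H = H_0 \supseteq H_1 \supseteq \cdots$ with trivial intersection. The trace of an unramified extension is surjective on integers, so there exist $\alpha_n \in W(\Fbar)^{H_n}$ with $\alpha_0 = 1$ and $\sum_{\sigma \in H_n/H_{n+1}} \sigma(\alpha_{n+1}) = \alpha_n$. Choosing coset representatives, put
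\[
\Pi(v) = \lim_{n \to \infty} \sum_{\sigma \in H/H_n} \sigma(\alpha_n v).
\]
Given $v$ and $k$, for $n$ large the group $H_n$ fixes $v$ modulo $M_k$. Modulo $M_k$, the $n$-th sum is then independent of the representatives and equal to the next sum. Hence the limit exists and is fixed by $H$. Each of the finite sums fixes $M^H$, preserves $M_k$, and commutes with $\gamma$ (which fixes $\alpha_n$ and commutes with $H$), so the same is true of $\Pi$.
\end{proof}

\begin{prop} \label{P:decay}
For every $r>0$, there exist a basis $v_1,\dots,v_d$ of $T \otimes \tA^{\dagger,r}$ fixed by $G_F$ and constants $C>0$, $\lambda \in (0,1)$ such that
\[
|(\gamma-1)^n v_i|_s \leq (C\lambda^n)^s \qquad (n \geq 0,\ 0 < s \leq r).
\]
\end{prop}
\begin{proof}
By \eqref{eq:small}, $\Delta e_i \in M_{p^2} \subseteq M_{p+2}$. Lemmas~\ref{L:orbit} and~\ref{L:monomial} thus give $u_i \in e_i + M_1$ with $\Delta^n u_i \in M_{n(p+1)}$ for all $n$. Replacing $u_i$ by $\Pi(u_i)$ preserves both conditions and makes $u_i$ fixed by $G_F$. The matrix expressing the $u_i$ in terms of the $e_i$ is congruent to $1$ modulo $z\Lambda$, so the $u_i$ form a basis of $T \otimes \tA^{\dagger,r_0}$. Moreover, $|\Delta^n u_i|_{r_0}$ decays geometrically. Now choose $j$ with $p^j r_0 \geq r$, put $v_i = \varphi^{-j}(u_i)$, and apply \eqref{eq:norms}.
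\end{proof}

\section{Analyticity in Lubin--Tate towers}

It remains to locate a field $F$ as above inside the given tower.

\begin{theorem} \label{T:main}
Assume Hypothesis~\ref{H:tower}, and suppose that $\mu_{p^\infty} \subset K_\infty \Qnr$. Then \eqref{eq:main} is an isomorphism.
\end{theorem}
\begin{proof}
The map \eqref{eq:main} is compatible with direct sums in $T$, and $T$ is a direct summand of the restriction to $G_K$ of its induction to $G_{\QQ_p}$. We may thus assume that $T$ is a representation of $G_{\QQ_p}$.

Put $F = K_\infty \cap L$. Every element of $\Gal(L/F)$ lifts to $G_{K_\infty}$; if it fixes $\Qnr$, then the lift fixes $K_\infty\Qnr \supseteq L$. Hence $F\Qnr = L$, and Hypothesis~\ref{H:twist} holds. Restriction identifies $\Gal(L/\Qnr)$ with the inertia subgroup of $\Gal(F/\QQ_p)$, which is open because $F$ has finite residue field. Thus $\Gal(F/\QQ_p)$ is a $p$-adic Lie group with open subgroup $\Gamma$.

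Take $v_1,\dots,v_d$ as in Proposition~\ref{P:decay}. By Remark~\ref{R:Amice}, their orbit maps $\Gal(F/\QQ_p) \to T \otimes \tR^{[s,r]}$ are locally analytic for each $s \in (0,r]$. The group $G$ acts on the $v_i$ through the restriction map $G \to \Gal(F/\QQ_p)$, which is locally analytic, as is any continuous homomorphism of $p$-adic Lie groups \cite[Part~II, \S V.9]{serre}. Hence $v_i \in D^r_{K_\infty}(T)^{\an}$, and Lemma~\ref{L:basis} applies.
\end{proof}

\begin{cor}
Let $K$ be a finite extension of $\QQ_p$, and let $K_\infty$ be the division field of a Lubin--Tate formal $\frako_K$-module. Then \eqref{eq:main} is an isomorphism for every representation $T$ of $G_K$ and every $r>0$. In particular, taking $K$ unramified and $T$ crystalline, we recover \cite[Theorem~13.5]{kedlaya}.
\end{cor}
\begin{proof}
By \cite{lubin-tate}, $K_\infty/K$ is totally ramified with group $\frako_K^\times$, and $K_\infty\Qnr$ is the maximal abelian extension of $K$. The latter contains $\mu_{p^\infty}$, so Theorem~\ref{T:main} applies.
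\end{proof}

\begin{remark} \label{R:strict}
The wording of \cite[Definition~12.12]{kedlaya} can be read as requiring a power series on one open subgroup $G'$ of $G$ which converges for all $s \in (0,r]$ at once. Call such vectors \emph{strictly analytic}. Wei \cite[\S 7.5]{wei} computes these for the cyclotomic tower and shows that the conjecture fails in this reading. We check that it fails even under the hypotheses of \cite[Theorem~13.5]{kedlaya}, so that Definition~\ref{D:analytic} cannot be strengthened in this way. This remark is not needed for the proof above.

Take $K = \QQ_p$ and $K_\infty = \QQ_p(\mu_{p^\infty})$, and let $x \in \tA^{\dagger,r}_{K_\infty}$ be strictly analytic on $G'$. Let $\theta$ be Fontaine's map to $\CC_p$. For $p^{-n} \leq r$, the map $\theta_n = \theta \circ \varphi^{-n}$ is equivariant and bounded by $|\bullet|_{p^{-n}}$, so $\theta_n(x) \in \widehat{K}_\infty$ is analytic on $G'$. The locally analytic vectors of $\widehat{K}_\infty$ are the elements of $K_\infty$ \cite[\S 3.1]{bc-sen}, so the orbit map of $\theta_n(x)$ is locally constant, and hence constant on $G'$. For $g \in G'$, the element $g(x)-x$ is thus killed by $\theta_n$ for all large $n$. On the other hand, any nonzero $y \in \tA^{\dagger,r}$ can be written as $p^j([y_j] + py')$ with $y_j \neq 0$ and $y' \in \tA^{\dagger,r}$, and then $|\theta_n(y)| \to p^{-j}$ by \eqref{eq:norms}. Therefore $G'$ fixes $x$. The Teichm\"uller coordinates of $x$ are then compatible systems of $p$-power roots in a finite totally ramified extension of $\QQ_p$, so they lie in $\FF_p$ and $x \in \ZZ_p$.

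Suppose now that the strict version of \eqref{eq:main} is an isomorphism for $T$. Since $\tA^{\dagger,r}_{K_\infty}$ is faithfully flat over $\ZZ_p$, the strictly analytic vectors form a finite free $\ZZ_p$-module. By Lemma~\ref{L:invariant}, a basis of it is expressed in a basis of $T$ by a matrix $U \in \GL_d(\tA^{\dagger,r})$. This module is stable under $\varphi^{-1}$, so $\varphi^{-1}(U) \in U \GL_d(\ZZ_p)$. Modulo each power of $p$, some power of $\varphi$ then fixes $U$, so $U$ has entries in $W(\Fbar)$. Now $G_L$ fixes both the entries of $U$ and the corresponding basis, so it acts trivially on $T$; that is, $G_{\QQ_p}$ acts through an abelian quotient. This fails for the extension of $\ZZ_p$ by $\ZZ_p(1)$ given by the Kummer class of the unit $1+p$, which is crystalline and remains nonsplit after inverting $p$.
\end{remark}

\end{document}
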